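\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\rN}{\widetilde{\mathfrak{N}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Additive Structure of Real Equivariant Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine the additive structure of unoriented equivariant bordism for
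every finite group $G$. The objects in question are the geometric ring
$\N^G_*$, the homotopical ring $MO^G_*$, and their quotient, the module of
stable obstructions to transversality. We prove that all three are free over
Thom's ring $\N_*$, and we count their generators by a closed formula in the
mod 2 cohomology of classifying spaces. Freeness is proved for every compact
Lie group and every $G$-space.

For $G=\Z/2$ the geometric ring was computed by Conner and Floyd \cite{CF} and
Alexander \cite{Al}, and the other two objects by Sinha \cite{Si}; see also
\cite{Ca}. Geometric bordism has been analyzed, and shown to be free, for
special classes of finite groups, abelian groups among them \cite{St2,Be,Ko}.
For elementary abelian $2$-groups there are Firsching's pullback square
\cite{Fir} and the universal properties of Hausmann and Schwede \cite{Ha,HS}.
We know of no earlier computation for general finite groups. In complex
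bordism, freeness was part of the evenness conjecture \cite{Ur}, which turned
out to be false \cite{ASSU,Kr}. Abouzaid and Bai \cite{AB} used resolution of
singularities to split geometric complex bordism off homotopical complex
bordism for finite groups. An unoriented counterpart of their splitting is one
of our tools. Our results are additive: we do not give presentations of the
rings.

Section 1 contains definitions, Section 2 the theorems with examples, and
Section 3 the proofs. The proofs of freeness and of the counting formula are
independent of each other.

\section{Definitions}

Manifolds and actions are smooth, representations are real and orthogonal, and
$|V|$ is the dimension of $V$. Homology has coefficients in $\F$. We write
$P(A_*)=\sum\dim(A_i)t^i$ for the Poincar\'e series of a graded vector space.
By Thom's theorem \cite{Th},
$$P(\N_*)=\prod_{i\geq 1,\ i\neq 2^j-1}(1-t^i)^{-1}.$$

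For a compact Lie group $G$ and a $G$-CW complex $X$, let $\N^G_*(X)$ be the
bordism of closed $G$-manifolds mapping to $X$, and let $\rN^G_*$ be the
reduced theory. By the theorem of Br\"ocker and Hook \cite{BH} (see
\cite[\S6.2]{Sch}), tom Dieck's homotopical bordism \cite{tD} is
\begin{equation}\label{Eq:BH}
MO^G_*(X)\cong\varinjlim_V\ \rN^G_{*+|V|}(X_+\wedge S^V).
\end{equation}
The maps in the system are products with representation spheres, and the
Pontryagin-Thom map is the map from the term $V=0$. Its cokernel $\Ob^G_*(X)$
is the module of stable transversality obstructions.

A functor $A$ with values in graded $\N_*$-modules is {\em extended} if there
is a natural $\N_*$-linear isomorphism $A\cong\N_*\otimes QA$ inducing the
identity of $QA=A\otimes_{\N_*}\F$. The values of such a functor are free
modules.

Let a compact Lie group $\Gamma$ act on a manifold $Y$ whose total cohomology
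is finite-dimensional. The series $P_\Gamma(Y;t)=P(H^*(Y_{h\Gamma}))$ of the
Borel construction is a rational function \cite{Qu}, so we may substitute $1/t$
for $t$. Put
$$\eps_\Gamma(Y)=\sum_d t^d\,P_\Gamma(Y_d;1/t),$$
where $Y_d$ is the union of the $d$-dimensional components. We expand this as a
Laurent series at $t=0$. For example $\eps_{\Z/2}(pt)=-t/(1-t)$.

Now let $G$ be finite. A $G$-manifold is {\em tame} if it is the interior of a
compact $G$-manifold with boundary, and $X^+$ denotes its one-point
compactification. For a subgroup $H$, let $N(H)$ be the normalizer and
$W(H)=N(H)/H$. For representations of $H$ put
$\ip{U}{U'}=\dim_\R\Hom_H(U,U')$. Given a sequence $\U=(U_1,\dots,U_s)$ of
them, put $|\U|=\sum|U_i|$ and $q(\U)=\sum_{i\le j}\ip{U_i}{U_j}$, and let
$$\Gamma(\U)=\Big\{(g,a_1,\dots,a_s)\in N(H)\times\prod O(U_i)\ :\
a_iha_i^{-1}=ghg^{-1}\text{ on $U_i$ for $h\in H$}\Big\}\Big/H,$$
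with $H$ embedded diagonally. This compact Lie group is an extension of a
subgroup of $W(H)$ by $\prod O(U_i)^H$, a product of classical groups. It acts
on $X^H$ through $W(H)$.

\begin{definition}\label{D:w}
For a tame $G$-manifold $X$ put $w_H(X)=\sum_{k\ge0}t^k\,w_{H,k}(X)$, where
$$w_{H,k}(X)=\sum_{\U=(U_1,\dots,U_s)}(-1)^s\,t^{-q(\U)}\,
\eps_{\Gamma(\U)}(X^H).$$
The sum is over the $W(H)$-orbits of sequences of isomorphism classes with
$s\ge0$, $U_i\ne0$, $U_i^H=0$ and $|\U|=k$. We write $w_H$ for $w_H(pt)$.
\end{definition}

Each $w_{H,k}(X)$ is a finite sum. Proposition~\ref{P:limit} shows that it has
no pole at $t=0$, so $w_H(X)$ is a power series.

\section{Statements of Theorems}

The first theorem gives the module structure.

\begin{theorem}\label{T:free}
For every compact Lie group $G$, the functors $\N^G_*(X)$, $MO^G_*(X)$ and
$\Ob^G_*(X)$ are extended, and $MO^G_*(X)\cong\N^G_*(X)\oplus\Ob^G_*(X)$
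naturally in $X$. In particular $\N^G_*$, $MO^G_*$ and $MO^G_*/\N^G_*$ are free
$\N_*$-modules.
\end{theorem}

So the unoriented analogue of the freeness predicted by the evenness conjecture
holds without exception. Taking $X$ to be a universal space gives the same
conclusion for actions with isotropy in any family. What remains of the
additive problem is to count generators, and for finite groups our main theorem
does so.

\begin{theorem}\label{T:count}
For every finite group $G$ and every tame $G$-manifold $X$,
$$P\big(\rN^G_*(X^+)\big)=P(\N_*)\sum_{(H)}w_H(X),$$
the sum being over conjugacy classes of subgroups. In particular, the number of
elements of degree $n$ in an $\N_*$-basis of $\N^G_*$ is the coefficient of
$t^n$ in
$$\sum_{(H)}\ \sum_{k\geq 0}\ \sum_{|\U|=k}(-1)^s\,t^{k-q(\U)}\,
P_{\Gamma(\U)}(pt;1/t).$$
\end{theorem}

If $X$ is closed, the left side is the Poincar\'e series of $\N^G_*(X)$. The
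Conner-Floyd sequences build $\N^G_*$ from one layer for each $(H)$, but their
boundary maps are not zero, and the difficulty has been to control them. The
theorem says that passing from $t$ to $1/t$ accounts for all of them at once.
Accordingly a single $w_H$ may have negative coefficients. Alternating formulas
of a similar shape were found by Holler and Kriz \cite{HK} for the Bredon
homology of elementary abelian $2$-groups.

The same series count the transversality obstructions. Let $\Ob_V$ be the
cokernel of $\N^G_*\to\rN^G_{*+|V|}(S^V)$. It consists of the obstructions
which arise from maps to the representation $V$.

\begin{theorem}\label{T:obs}
Let $G$ be finite. Then $MO^G_*/\N^G_*$ is the union of the $\Ob_V$. Each
$\Ob_V$ is a free direct summand, and the generating series of a basis is
$$\sum_{(H)}\big(t^{|V^H|-|V|}-1\big)\,w_H.$$
\end{theorem}

For examples, put $\Pi_{a,b}=\prod_{i\ge0}(1-t^{a+bi})^{-1}$. When $G=\Z/2$ we
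have $w_1=-t/(1-t)$ and $w_G=\Pi_{1,1}$, and Theorem~\ref{T:count} is the count
of Conner and Floyd. For $k$ copies of the sign representation,
Theorem~\ref{T:obs} gives $(t^{-1}+\dots+t^{-k})\Pi_{2,1}$. This counts the
classes in \cite{Si} of the form $e_\sigma^jf$, with $1\le j\le k$ and $f$ a
monomial in projective spaces of dimension at least two. Here is a simple
group.

\begin{corollary}\label{C:A5}
A basis of $\N^{A_5}_*$ over $\N_*$ has generating series
\begin{multline*}
\frac{t^2(1+t^3)}{(1-t^2)(1-t^3)}
-\frac{t}{1-t}\big(\Pi_{1,1}+\Pi_{2,2}+\Pi_{2,2}^2\big)
+\frac{\Pi_{1,1}^3+2\Pi_{3,3}}{3}\\
+\Pi_{1,1}\Pi_{2,1}+\Pi_{1,1}\Pi_{2,1}^2+\Pi_{2,2}\Pi_{3,1}
+\Pi_{3,1}^2\Pi_{4,1}\Pi_{5,1},
\end{multline*}
which begins $5+8t^2+14t^3+38t^4+\cdots$.
\end{corollary}

\section{Proofs}

The first two subsections prepare for Theorem~\ref{T:free}, and in them $G$ is
any compact Lie group. The next three prepare for Theorem~\ref{T:count}, and in
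them $G$ is finite.

\subsection{Blowing Up to Reflections}

Simplifying an action by blow-ups goes back to Field \cite{Fie} and Wasserman
\cite{Wa}; compare Bergh's destackification \cite{Bergh}, which is used in
\cite{AB}. We need a version which also simplifies a vector bundle, so we give
the construction in full. A slice at $x$ is always a linear slice, identified
with the representation of $G_x$ normal to the orbit.

\begin{definition}
A {\em center} in a $G$-manifold $M$ is a closed invariant submanifold $F$ of
positive codimension, with a closed normal subgroup $K_x$ of $G_x$ for each
$x\in F$. We require that $K_{gx}=gK_xg^{-1}$, and that in a slice $V$ at $x$
we have $F\cap V=V^{K_x}$ and $K_v=K_x$ for $v\in V^{K_x}$.
\end{definition}

Let $\nu$ be the normal bundle of $F$, and let $\pi\colon\wt M\to M$ be the
blow-up, which replaces $F$ by the hypersurface $D=\proj(\nu)$. If $\xi$ is a
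$G$-vector bundle on $M$, the spaces $\xi_x^{K_x}$ form a subbundle $\xi'$ of
$\xi|_F$, with quotient $\xi''$. The {\em transform} $\wt\xi$ is the $G$-vector
bundle whose sections are those sections of $\pi^*\xi$ which lie in $\pi^*\xi'$
along $D$. To get a local frame, take a frame of $\xi$ adapted to $\xi'$ and
multiply the vectors outside $\xi'$ by an equation of $D$. Hence at a line
$\ell\subset\nu_x$ we have, as representations of $G_\ell$,
\begin{equation}\label{Eq:fiber}
\wt\xi_\ell\cong\xi'_x\oplus(\xi''_x\otimes\ell^*).
\end{equation}
An equivariant section $s$ of $\xi$ lies in $\xi'$ along $F$. It therefore
defines an equivariant section $\tilde s$ of $\wt\xi$, whose zeros lie over
those of $s$.

\begin{proposition}\label{P:resolve}
Every $G$-manifold has a canonical finite sequence
$M=M_0\leftarrow M_1\leftarrow\dots\leftarrow M_m$ of blow-ups along centers,
with the following properties.
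\begin{enumerate}
\item Up to steps with empty center, the sequence commutes with disjoint
unions, with passage to the boundary, and with products with manifolds having
trivial action.
\item Each isotropy group of $M_m$ acts on its slice as a group generated by
commuting reflections.
\item Let $\xi_m$ be the iterated transform of a $G$-vector bundle on $M$. The
set $M'$ of points $x\in M_m$ at which $G_x$ acts trivially on the fiber of
$\xi_m$ is open and closed. At any other point, some element of $G_x$ acts
trivially on the slice and non-trivially on the fiber.
\end{enumerate}
\end{proposition}

\begin{proof}
We carry along a list of equivariant line bundles, empty at first, and pull
them back at each step. Let $G_x^\circ$ be the subgroup of $G_x$ which acts
trivially on their fibers. It is normal and of finite index.

{\em First stage.} Let $V$ be a slice at $x$, let $K=G_x^\circ$, and let
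$\delta(x)$ be the codimension of $V^K$ in $V$. For $v\in V$ the group
$G_v^\circ$ is the stabilizer of $v$ in $K$. Write $v=v_0+v_1$ with
$v_0\in V^K$ and $v_1\perp V^K$. The slice at $v$ is the orthogonal complement
in $V$ of $T_{v_1}(Kv_1)$. It contains $V^K+\R v_1$, which $G_v^\circ$ fixes.
So $\delta(v)=\delta(x)$ if $v_1=0$, and $\delta(v)<\delta(x)$ otherwise.

Suppose that $\delta\le c$ everywhere, with $c\geq1$. By the above,
$F=\delta^{-1}(c)$ is a center, with $K_x=G_x^\circ$. Blow it up, and add to
the list the line bundle $L_c$ of the exceptional hypersurface $D$. This bundle
has an invariant section vanishing exactly on $D$, so $\delta$ is unchanged off
$D$. The blow-up of $V$ has the equivariant double cover
$V^K\times S(\nu_x)\times\R$, on which $L_c$ is trivial. At the image of
$(v_0,u,r)$ the new group $G^\circ$ is the stabilizer of $u$ in $K$, and its
slice representation does not depend on $r$. So the values of $\delta$ on $D$
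are also taken off $D$, and now $\delta<c$ everywhere. We do this for
$c=\dim M,\dots,1$.

{\em Second stage.} No more line bundles are added. Now $G_x^\circ$ acts
trivially on the slice at every $x$, and further blow-ups preserve this. The
characters of the $L_c$ embed $A_x=G_x/G_x^\circ$ in
$\Sigma=\prod_c\{\pm1\}$. The group $A_x$ acts faithfully on the slice, since
each $L_c$ has an invariant section which is non-zero on a dense open set. Let
$\Sigma_j\subset\Sigma$ be the product of the factors with $c\le j$. Whether
$G_x^\circ$ acts trivially on the fiber of the current transform of $\xi$ is
locally constant in $x$. By \eqref{Eq:fiber}, further blow-ups do not change
the answer. Let $M'$ be the set where it does act trivially. For
$j=0,1,\dots,\dim M$ we arrange:
\begin{itemize}
\item[$(*_j)$] The group $A_x\cap\Sigma_j$ is generated by reflections of the
slice, and for $x\in M'$ it acts trivially on the fiber of the transform.
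\end{itemize}

Assume $(*_{j-1})$, and let $F$ be the set where
$A_x\cap\Sigma_j\ne A_x\cap\Sigma_{j-1}$. Let $V$ be a slice at $x\in F$. The
reflections in $A_x\cap\Sigma_{j-1}$ negate mutually orthogonal lines, and
$A_x$ preserves each line. So exactly one element $a$ of
$(A_x\cap\Sigma_j)\setminus\Sigma_{j-1}$ acts trivially on all these lines. The
other elements of that set are the $ab$ with $b\in A_x\cap\Sigma_{j-1}$, and
$V^{ab}\subset V^a$. Thus $F\cap V=V^a$. The same element $a$ is selected at
every point of $V^a$. Hence $F$ is a center, with $K_x$ the preimage of
$\langle a\rangle$ in $G_x$.

Blow up $F$. The old reflections act trivially on $\nu_x$, so they are still
reflections at each $\ell\in\proj(\nu_x)$, and $a$ becomes the reflection in
$D$. If $x\in M'$, the old reflections act trivially on \eqref{Eq:fiber}. So
does $a$, because it acts by $-1$ on both $\xi''_x$ and $\ell$. This gives
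$(*_j)$.

The last condition $(*_j)$ gives (2) and (3). All centers were defined by local
conditions which are unaffected by a trivial summand in the slice, and this
gives (1).
\end{proof}

The orbit space $M_m/G$ is a smooth manifold with corners. Indeed a slice
modulo its reflection group is $[0,\infty)^a\times\R^b$, by squaring the
reflected coordinates, and Whitney's theorem on even functions shows that these
charts are compatible.

\subsection{Virtual Classes}

A {\em chart} is a triple $\C=(M,\xi,s)$. Here $M$ is a $G$-manifold, possibly
non-compact and with boundary, $\xi$ is a $G$-vector bundle on it, and $s$ is
an equivariant section with compact zero set. We take $\dim M$ and
$\operatorname{rank}\xi$ to be constant, and call their difference the virtual
dimension. Let $G$ act trivially on $BO$. Whitney sum makes $\N^G_*(X\times BO)$
a module over the ring $\N_*(BO)$. Let $\eta\colon\N_*\to\N_*(BO)$ be the ring
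homomorphism which equips a manifold with its stable tangent bundle.

\begin{proposition}\label{P:psi}
To each chart $\C$ of virtual dimension $d$ one can assign a class
$\Psi(\C)\in\N^G_d((M,\partial M)\times BO)$ such that:
\begin{enumerate}
\item $\Psi$ is natural for isomorphisms, additive for disjoint unions, and
unchanged by homotopies of $s$ with compact zero set.
\item $\partial\Psi(\C)=\Psi(\partial\C)$.
\item If $N$ is closed and has trivial action, the projection $N\times M\to M$
takes $\Psi(N\times\C)$ to $\eta(N)\cdot\Psi(\C)$.
\item If $\partial M$ is empty and $s$ is transverse to the zero section, then
$\Psi(\C)$ projects to the class of $s^{-1}(0)$ in $\N^G_d(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:resolve}. Let $F_i\subset M_i$ be the centers and
$(\xi_i,s_i)$ the successive transforms.

Over $M'\subset M_m$, every vector of $\xi_m$ is a value of a compactly
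supported equivariant section. By Sard's theorem a compactly supported
equivariant perturbation makes $s_m$ transverse on $M'$ and on $\partial M'$.
Map its zero set in $M'$ to $M$ by projection, and to $BO$ by the stable
tangent bundle of $M_m/G$. This gives a class $\Psi_0(\C)$. The same argument
on $M'\times[0,1]$ shows that it is well defined and homotopy invariant. By
Proposition~\ref{P:resolve}(1), $\Psi_0$ satisfies (1)--(3).

We next attach charts to each center $F=F_i$, and drop the index $i$ from $\xi$
and $s$. Split $F$ into finitely many invariant pieces on which $\nu$ and
$\xi''$ have constant rank, and treat the pieces separately. Put
$k=\operatorname{rank}\nu-\operatorname{rank}\xi''$, and discard the pieces
with $k<0$. Choose an invariant connection on $\xi$ whose restriction to $F$
preserves $\xi'$. The covariant derivative of $s$ then induces a map
$\nabla s\colon\nu\to\xi''$. Let $\gamma$ be the tautological bundle on the
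Grassmann bundle $\Gr_k(\nu)$, and put
$$\C_i=\Big(\Gr_k(\nu),\ \xi'\oplus\Hom(\gamma,\xi''),\
(s,\nabla s|_\gamma)\Big).$$
This is a chart of virtual dimension $d-k$. Pulling back the bundle
$\proj(\gamma\oplus\R)$ and projecting to $M$ defines a map
$$\beta_i\colon\N^G_{*-k}\big((\Gr_k(\nu),\partial\Gr_k(\nu))\times BO\big)
\to\N^G_*((M,\partial M)\times BO).$$
It is $\N_*(BO)$-linear and commutes with $\partial$. Define $\Psi=0$ in
negative virtual dimension, and otherwise
\begin{equation}\label{Eq:psi}
\Psi(\C)=\Psi_0(\C)+\sum_i\beta_i\Psi(\C_i).
\end{equation}
This is a recursion on $(d,\dim M)$ in lexicographic order: if $k>0$ then $d$
drops, and if $k=0$ then $\Gr_k(\nu)=F$ has smaller dimension than $M$. The
equation also holds, trivially, when $d<0$.

A homotopy of $s$, or a linear homotopy of connections, induces a homotopy of
the section of $\C_i$ with compact zero set. So by induction $\Psi$ is well
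defined and satisfies (1). The formation of $\C_i$ commutes with boundaries and
with products by $N$. Hence (2) follows by induction, and so does (3), by
induction on $(d+\dim N,\dim M)$.

For (4), suppose that $s$ is transverse with zero set $Z$, and consider one
blow-up. At $x\in Z\cap F$ the derivative of $s$ maps the slice
$V^{K_x}\oplus\nu_x$ onto $\xi'_x\oplus\xi''_x$. Being $K_x$-equivariant, it is
a sum of two surjections. So there are local coordinates $(y',y_0,u'',u_0)$,
not necessarily equivariant, in which $F$ is given by $u''=u_0=0$ and
$s=(y',u'')$ in an adapted frame. Thus $Z\cap F$ is a submanifold of $Z$, whose
normal bundle $\nu_Z=\ker(\nabla s)$ has rank $k$. The standard coordinates on
the blow-up show that $\tilde s$ is transverse, and that its zero set is the
blow-up $\wt Z$ of $Z$ along $Z\cap F$. Here components of $Z$ contained in $F$
are deleted.

The chart $\C_i$ is transverse too, since a surjection $\nu_x\to\xi''_x$
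defines a section of $\Hom(\gamma,\xi''_x)$ with one non-degenerate zero, at
its kernel. Its zero set is $Z\cap F$, and there $\gamma=\nu_Z$. By induction
$\beta_i\Psi(\C_i)$ projects to $[\proj(\nu_Z\oplus\R)]$. Now
$$[Z]=[\wt Z]+[\proj(\nu_Z\oplus\R)]$$
in equivariant bordism over $Z$. Indeed, these three manifolds are the pairwise
unions of three manifolds with boundary $S(\nu_Z)$: the disk bundle of $\nu_Z$,
its complement in $Z$, and the disk bundle of the tautological line over
$\proj(\nu_Z)$.

At the last step $s_m$ is transverse, so it has no zeros outside $M'$ by
Proposition~\ref{P:resolve}(3). Thus $\Psi_0(\C)$ projects to $[s_m^{-1}(0)]$,
and \eqref{Eq:psi} telescopes to $[Z]$.
\end{proof}

\subsection{The Conner-Floyd Layers}

Now $G$ is finite and $Y$ is a based $G$-CW complex. For a subgroup $H$, let
$R_H$ be the orthogonal complement of the $H$-fixed vectors in $\R[N(H)]$. The
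$W(H)$-space
$$B_{H,k}=\bigcup_n\Gr_k(nR_H)^H$$
classifies $N(H)$-bundles of rank $k$ without non-zero $H$-fixed vectors, over
spaces on which $H$ acts trivially. Taking the $H$-fixed set with its normal
bundle gives a map of homology theories
$$\phi_H\colon\rN^G_*(Y)\to\bigoplus_k\rN^{W(H)}_{*-k}(Y^H\wedge B_{H,k+}).$$
If two families of subgroups differ by the class $(H)$, then $\phi_H$
identifies their relative bordism with the {\em layer}
$$\mathcal L_H(Y)=\bigoplus_k
\rN_{*-k}\big((Y^H\wedge B_{H,k+})\wedge_{W(H)}EW(H)_+\big);$$
see \cite{CF,St2}. By the five lemma, isomorphisms may be checked on layers.
Suppose that $K$ is normal in $H$ and that $N(H)\subset N(K)$. Splitting a
normal bundle into its $K$-fixed part and the complement shows that $\phi_K$
identifies $\mathcal L_H$ with the layer of its target at $H/K$.

Let $\M^G_*(Y)$ be the reduced bordism of $G$-manifolds whose isotropy groups
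are $2$-groups. Its layers are the $\mathcal L_H(Y)$ with $H$ a $2$-group. Let
$O^2(H)$ be the smallest normal subgroup of $H$ with quotient a $2$-group, and
call $K$ {\em $2$-perfect} if $O^2(K)=K$.

\begin{lemma}\label{L:dress}
Restriction from $\M^G_*(Y)$ to a Sylow $2$-subgroup is injective, and
$$\rN^G_*(Y)\cong\bigoplus_{(K)\ 2\text{-perfect}}\ \bigoplus_k
\M^{W(K)}_{*-k}(Y^K\wedge B_{K,k+}).$$
\end{lemma}

\begin{proof}
The $2$-local Burnside ring acts on $\rN^G_*(Y)$ by products with finite
$G$-sets. On $\mathcal L_H$, a $G$-set $T$ acts by cap product with the class
in $\N^0(BW(H))$ of the covering with fiber $T^H$. This is multiplication by
$|T^H|$ plus a locally nilpotent map. For a Sylow $2$-subgroup $S$, the number
$|(G/S)^H|$ is odd whenever $H$ is a $2$-group. So multiplication by $G/S$ is
invertible on $\M^G_*(Y)$, and it factors through restriction to $S$.

The Burnside ring has orthogonal idempotents $e_K$ with sum $1$, indexed by the
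classes of $2$-perfect subgroups \cite{Dr}. The mark of $e_K$ at $H$ is $1$ if
$O^2(H)$ is conjugate to $K$, and $0$ otherwise. By the previous paragraph,
$e_K$ acts on $\mathcal L_H$ by its mark. In particular
$e_1\rN^G_*=\M^G_*$. If $O^2(H)=K$ then $N(H)\subset N(K)$. Moreover the
$G$-classes of such $H$ correspond bijectively to the classes of $2$-subgroups
of $W(K)$. So $e_1\phi_K$, restricted to $e_K\rN^G_*(Y)$, is an isomorphism on
every layer, and hence an isomorphism onto the summand indexed by $K$.
\end{proof}

\begin{lemma}\label{L:perm}
Let $T,T'$ be finite $G$-sets with $\F[T]\cong\F[T']$ as $G$-modules. Then
$\F[T^H]\cong\F[T'^H]$ as $W(H)$-modules for every $2$-subgroup $H$, and
$\M^G_*(Y\wedge T_+)\cong\M^G_*(Y\wedge T'_+)$.
\end{lemma}

\begin{proof}
An isomorphism is an invariant matrix of zeros and ones, that is, a $G$-subset
$C\subset T\times T'$. Non-trivial $H$-orbits have even size, so passing to the
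submatrix on $H$-fixed points respects products of invariant matrices. Hence
$C^H$ gives the first isomorphism. Pulling back along the covering $C\to T$ and
then mapping to $T'$ defines a map
$\M^G_*(Y\wedge T_+)\to\M^G_*(Y\wedge T'_+)$. On $\mathcal L_H$ it is induced
by $C^H$, and it is an isomorphism there by the spectral sequence of the
projection to $BW(H)$.
\end{proof}

The next lemma is the classical construction for involutions \cite{CF,St1},
carried out equivariantly.

\begin{lemma}\label{L:stong}
Let $A$ be a central elementary abelian $2$-subgroup of $G$. There is a natural
map $\rho_A\colon\rN^G_*(Y)\to\rN^G_*(Y^A)$ which is the identity when $Y=Y^A$.
\end{lemma}

\begin{proof}
By composing over a basis we may take $A=\langle z\rangle$. Send $M$ to
$\proj(\nu\oplus\R)$, where $\nu$ is the normal bundle of $M^z$. Suppose that
$z$ acts trivially on $Y$. Remove an open tubular neighborhood of $M^z\times0$
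from $M\times[-1,1]$, and divide by the free involution $(z,-1)$. The result is
a $G$-bordism over $Y$ from $M$ to $\proj(\nu\oplus\R)$.
\end{proof}

\subsection{The Series $w_H$}

We use two facts about equivariant cohomology. Symonds \cite[Theorem 0.1]{Sy}
proved that, for a finite group $W$ acting on a manifold $Y$ with
finite-dimensional cohomology, $H^*_W(Y)$ has Castelnuovo-Mumford regularity at
most $\dim Y$. The degree of a Poincar\'e series, as a rational function, is at
most the regularity. Therefore
\begin{equation}\label{Eq:pos}
\eps_W(Y)\in\Z[[t]].
\end{equation}
The second fact is the argument of Duflot \cite{Du} and of Atiyah and Bott
\cite{AtB}.

\begin{lemma}\label{L:duflot}
Let $\nu$ be a $\Gamma$-vector bundle over $Z$, with $\Gamma$ a compact Lie
group. Suppose that a central elementary abelian $2$-subgroup $A$ acts
trivially on $Z$ and fixes no non-zero vector of $\nu$. Then the Euler class
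$e(\nu)$ is not a zero divisor in $H^*_\Gamma(Z)$.
\end{lemma}

\begin{proof}
We may assume that $Z_{h\Gamma}$ is connected. Multiplication
$A\times\Gamma\to\Gamma$ induces a split injective ring map
$H^*_\Gamma(Z)\to H^*(BA)\otimes H^*_\Gamma(Z)$. Filter the target by degree in
the second factor. The lowest term of the image of $e(\nu)$ is
$e(\nu_x)\otimes1$. Here $e(\nu_x)$ is a product of non-zero linear forms in
the polynomial ring $H^*(BA)$, so this term is not a zero divisor.
\end{proof}

Let $Z\subset Y$ be a closed invariant submanifold whose normal Euler class is
not a zero divisor in $H^*_\Gamma(Z)$. Then the Gysin sequence is short exact,
and so
\begin{equation}\label{Eq:add}
\eps_\Gamma(Y)=\eps_\Gamma(Z)+\eps_\Gamma(Y\setminus Z).
\end{equation}

We can now replace Definition~\ref{D:w} by a limit which involves only finite
groups. The proof is an inversion of Harder-Narasimhan type; compare \cite{Re}.

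\begin{proposition}\label{P:limit}
Let $R$ run through any sequence of representations of $N(H)$ with $R^H=0$ in
which the multiplicity of every non-trivial irreducible representation of $H$
tends to infinity. Then, $t$-adically,
$$w_{H,k}(X)=\lim_R\ \eps_{W(H)}\big(X^H\times\Gr_k(R)^H\big).$$
In particular $w_{H,k}(X)\in\Z[[t]]$.
\end{proposition}

\begin{proof}
Put $Y=X^H$. All representations of $H$ below have no non-zero fixed vectors.
Let $\Gr_I$ be the manifold of $H$-invariant subspaces of $R$ isomorphic to
$I$, and let $\Gamma(\U)_I\subset\Gamma(\U)$ be the stabilizer of the
isomorphism class of $I$.

Fix $U_0$ and $\U$. The group $\Gamma(U_0,\U)$ acts on $\Hom_H(U_0,R)$ by
$f\mapsto gfa_0^{-1}$. Stratify $Y\times\Hom_H(U_0,R)$ by the rank of $f$. The
strata are unions of pieces
$$\Gamma(U_0,\U)\times_{\Gamma(I,J,\U)}\big(Y\times\operatorname{Inj}_H(I,R)\big),$$
one for each orbit of decompositions $U_0=I\oplus J$. Here $J$ is the kernel of
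$f$, and $\operatorname{Inj}_H$ denotes injective $H$-maps. The normal space of
such a piece at $f$ is $\Hom_H(J,R/f(I))$. The central element $-1_J$ of
$\Gamma(I,J,\U)$ acts by $-1$ on this space, and trivially on
$Y\times\operatorname{Inj}_H(I,R)$. So by Lemma~\ref{L:duflot} we may apply
\eqref{Eq:add} to the strata in order of increasing rank.

The space $\operatorname{Inj}_H(I,R)$ deforms equivariantly onto the isometric
embeddings, which form a principal $O(I)^H$-bundle over $\Gr_I$. Thus the piece
has the same equivariant cohomology as the $\Gamma(J,\U)_I$-manifold
$Y\times\Gr_I$. Its dimension is larger by $\ip II+\ip IJ$. Hence
$$t^{\ip{U_0}R}\,\eps_{\Gamma(U_0,\U)}(Y)=
\sum_{(I,J)}t^{\ip II+\ip IJ}\,\eps_{\Gamma(J,\U)_I}(Y\times\Gr_I).$$

Now define
\begin{align*}
a_s&=\sum_{(I,\U)}t^{\ip II-q(I,\U)}\,\eps_{\Gamma(\U)_I}(Y\times\Gr_I),\\
c_s&=\sum_{(U_0,\U)}t^{\ip{U_0}R-q(U_0,\U)}\,\eps_{\Gamma(U_0,\U)}(Y).
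\end{align*}
Both sums are over $W(H)$-orbits of sequences of total dimension $k$, in which
$\U$ has $s$ terms, all non-zero, while $I$ or $U_0$ may be zero. Multiply the
previous identity by $t^{-q(U_0,\U)}$, use
$q(U_0,\U)=q(I,J,\U)+\ip IJ$, and sum. Separating the terms with $J=0$ from the
others gives $c_s=a_s+a_{s+1}$. Since $a_s=0$ for $s>k$,
$$\eps_{W(H)}(Y\times\Gr_k(R)^H)=a_0=\sum_s(-1)^sc_s.$$
On the right, $R$ enters only through the factors $t^{\ip{U_0}R}$. So the terms
with $U_0\ne0$ tend to zero, and those with $U_0=0$ add up to $w_{H,k}(X)$. The
last assertion follows from \eqref{Eq:pos}.
\end{proof}

\subsection{Actions Whose Isotropy Groups Are $2$-Groups}

For a tame $G$-manifold $X$, the groups $\M^G_*(X^+)$ are finite-dimensional in
each degree, because their layers are. Put
$$\Delta(G,X)=P\big(\M^G_*(X^+)\big)-P(\N_*)\sum_{(H)\ 2\text{-group}}w_H(X).$$
Our goal is to show that $\Delta$ vanishes. Fixed sets, products and free
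quotients of tame manifolds are tame. So is the complement of the interior of a
neat invariant submanifold, as one sees by removing a tubular neighborhood and
rounding corners.

\begin{lemma}\label{L:change}
The series $\Delta(G,X)$ is additive for disjoint unions. Moreover:
\begin{enumerate}
\item $\Delta(G,G\times_KX)=\Delta(K,X)$ for a tame $K$-manifold $X$.
\item $\Delta(G,X)=\Delta(G/E,X/E)$ if the normal subgroup $E$ acts freely on
$X$.
\item $\Delta(G,X\times T)=\Delta(G,X\times T')$ if $\F[T]\cong\F[T']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Additivity is clear. Each of the two terms of $\Delta$ has properties
(1)--(3). For the bordism term use $M\mapsto G\times_KM$, $M\mapsto M/E$ and
Lemma~\ref{L:perm}. For the other term we use Proposition~\ref{P:limit}, in
which we are free to choose $R$.

In (1), $(G\times_KX)^H$ is the disjoint union of the manifolds
$W_G(H')\times_{W_K(H')}X^{H'}$, over the $K$-classes of subgroups $H'\subset K$
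which are $G$-conjugate to $H$. Restrict $R$ from $N_G(H')$ to $N_K(H')$.

In (2), $(X/E)^{\bar H}$ is the disjoint union of the manifolds
$W(\bar H)\times_{W(H)}X^H$, over the classes of subgroups $H$ mapping
isomorphically to $\bar H$. The kernel of $W(H)\to W(\bar H)$ acts freely on
$X^H$. Pull $R$ back from $N(\bar H)$ to $N(H)$. Subgroups which meet $E$
non-trivially have no fixed points. In both (1) and (2), the corresponding
manifolds have the same dimensions and equivalent Borel constructions.

In (3), the equivariant cohomology of a product with $T^H$ is equivariant
cohomology with coefficients in $\F[T^H]$, so Lemma~\ref{L:perm} applies.
\end{proof}

\begin{lemma}\label{L:fixed}
Let $K\subset G$ be normal or $2$-perfect, and suppose that $\Delta(W(K),-)$
vanishes. Then
$$\sum_kt^k\,P\Big(\M^{W(K)}_*\big((X^K)^+\wedge B_{K,k+}\big)\Big)
=P(\N_*)\sum_{H}w_H(X),$$
where $H/K$ runs through the classes of $2$-subgroups of $W(K)$.
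\end{lemma}

\begin{proof}
Put $X_{k,n}=X^K\times\Gr_k(nR_K)^K$. The inclusion of $\Gr_k(nR_K)^K$ in
$B_{K,k}$ becomes arbitrarily highly connected on all fixed sets as $n$ grows.
By comparison of layers, the left side is the limit of
$\sum_kt^kP(\M^{W(K)}_*(X_{k,n}^+))$. By hypothesis this equals
$$P(\N_*)\sum_H\ \lim_n\ \sum_kt^k\,w_{H/K}(X_{k,n}).$$
Each $H$ here has $N(H)\subset N(K)$, so the Weyl group of $H/K$ is $W(H)$. The
representations $R_K$ and $R_{H/K}$ have no irreducible representation of $H$
in common, and together they contain all the non-trivial ones. Hence
$$\Gr_l(nR_K\oplus n'R_{H/K})^H=
\coprod_{k+j=l}\Gr_k(nR_K)^H\times\Gr_j(n'R_{H/K})^H.$$
Let $n'$ and then $n$ tend to infinity. Proposition~\ref{P:limit}, applied to
$H/K$ and then to $H$, identifies the limit above with $w_H(X)$. The limits
commute with the sums over $k$ and $j$ by \eqref{Eq:pos}.
\end{proof}

The next lemma is the central point. Bordism and the series $w_H$ are additive
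along the same stratification, for two different reasons.

\begin{lemma}\label{L:cut}
Suppose that $G$ has a normal Sylow $2$-subgroup $S$. Let $E$ be an elementary
abelian normal subgroup of $G$ contained in the center of $S$. For $A\subset E$
let $X_A$ be the set of points whose stabilizer in $E$ is $A$. Then
$$\Delta(G,X)=\sum_{(A)}\Delta(N(A),X_A),$$
summed over the $G$-classes of subgroups of $E$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points whose stabilizer in $E$ has the largest order that
occurs. It is a disjoint union of fixed sets $X^A$, each invariant under $S$.
By induction on that order and Lemma~\ref{L:change}(1), it is enough to prove
that $\Delta(G,X)=\Delta(G,Z)+\Delta(G,X\setminus Z)$.

For the bordism term, consider the cofiber sequence
$Z^+\to X^+\to(X\setminus Z)^+$. We need $\M^G_*(Z^+)\to\M^G_*(X^+)$ to be
injective. By Lemma~\ref{L:dress} we may check this for the group $S$. The maps
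$\rho_A$ of Lemma~\ref{L:stong} then give a left inverse. Indeed $\rho_A$ is
the identity on the summand belonging to $X^A$. It is zero on the summand
belonging to another $X^{A'}$, by naturality, since $X^{A'}$ has no $A$-fixed
points.

Now let $H$ be a $2$-subgroup. Then $H\subset S$, so $E\subset N(H)$. The group
$N(H)$ acts on $E$ through a group of odd order, so $E\cap H$ has an
$N(H)$-invariant complement $E'$ in $E$. Since $H$ embeds in $N(H)/E'$, we may
choose the representations $R$ of Proposition~\ref{P:limit} with $E'$ acting
trivially. Then all of $E$ acts trivially on $\Gr_k(R)^H$.

Consider the normal bundle of $Z^H\times\Gr_k(R)^H$ in $X^H\times\Gr_k(R)^H$.
Let $Q=N_S(H)/H$, the Sylow $2$-subgroup of $W(H)$. Over
$X^{HA}\times\Gr_k(R)^H$, the image of $A$ in $Q$ is central, acts trivially on
the base, and fixes no non-zero normal vector. By Lemma~\ref{L:duflot} the
Euler class is not a zero divisor in $Q$-equivariant cohomology. Restriction to
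$Q$ is injective, so the same is true for $W(H)$. Applying \eqref{Eq:add} and
passing to the limit gives $w_H(X)=w_H(Z)+w_H(X\setminus Z)$.
\end{proof}

\begin{theorem}\label{T:two}
$\Delta(G,X)=0$ for every finite group $G$ and every tame $G$-manifold $X$.
\end{theorem}

\begin{proof}
We use induction on the order of $G$.

If the order is odd, only the layer $\mathcal L_1$ occurs, and
$\M^G_*(X^+)\cong\N_*\otimes\wt H_*(X^+)_G$. Also
$w_1(X)=\eps_G(X)=\sum_{d,i}t^{d-i}\dim H^i(X_d)^G$. So the assertion is
Poincar\'e duality.

Suppose next that the Sylow $2$-subgroups are not normal. Conlon's induction
theorem \cite[\S80]{CR} says that, in the rationalized Green ring of $\F[G]$,
the trivial module is a linear combination of modules $\F[G/K]$ in which $K$ is
an extension of a cyclic group of odd order by a normal $2$-subgroup. These $K$
are proper subgroups. Clearing denominators gives $n>0$ and $G$-sets $T,T'$
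without fixed points such that $\F^n\oplus\F[T]\cong\F[T']$. By
Lemma~\ref{L:change} and induction,
$$n\,\Delta(G,X)=\Delta(G,X\times T')-\Delta(G,X\times T)=0.$$

Finally suppose that there is a normal Sylow $2$-subgroup $S\ne1$. Let $E$ be a
minimal non-trivial normal subgroup of $G$ inside the center of $S$. It is
elementary abelian, so Lemma~\ref{L:cut} applies. The terms with $1\ne A\ne E$
vanish by induction, because $N(A)\ne G$. The term with $A=1$ vanishes by
Lemma~\ref{L:change}(2) and induction. Thus $\Delta(G,X)=\Delta(G,X^E)$ for
every $X$. Since $R_E^E=0$, it follows that
$$\Delta(G,X)=\Delta(G,X\times nR_E)\qquad\text{for all }n.$$

If $H$ does not contain $E$, then $|R_E^H|=|G/H|-|G/HE|>0$. For such $H$ the
layer $\mathcal L_H((X\times nR_E)^+)$ vanishes in degrees below $n$, and
$w_H(X\times nR_E)$ is divisible by $t^n$. If $H$ contains $E$, then the layer
and the series $w_H$ are those of $X$. The map $\phi_E$ identifies the part of
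the theory built from these layers with
$\bigoplus_k\M^{G/E}_{*-k}((X^E)^+\wedge B_{E,k+})$. So, modulo $t^n$, the
series $\Delta(G,X\times nR_E)$ is the difference of the two sides of
Lemma~\ref{L:fixed} for $K=E$. That difference is zero, by induction applied to
$G/E$. Since $n$ is arbitrary, $\Delta(G,X)=0$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{T:free}]
We use the following form of Nakayama's lemma. If $A$ is a graded $\N_*$-module
which is bounded below, then a linear map $A\to\N_*\otimes QA$ inducing the
identity of $QA$ is an isomorphism. Indeed it is onto, so it splits, and its
kernel has no indecomposables. It follows that a natural summand of a bounded
below extended functor is extended.

Let $A=\N^G_*(X)$. Regard a closed $G$-manifold $M$ as the chart $(M,0,0)$. By
Proposition~\ref{P:psi}(1) and (2), sending $f\colon M\to X$ to
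$(f\times1)_*\Psi(M,0,0)$ gives a natural additive map
$$\psi\colon A\to\N^G_*(X\times BO)\cong A\otimes_{\N_*}\N_*(BO).$$
The K\"unneth isomorphism holds because $\N_*(B)\cong\N_*\otimes H_*(B)$ makes
both $\N^G_*(X\times B)$ and $A\otimes_{\N_*}\N_*(B)$ homology theories of the
trivial $G$-space $B$. By (3) and (4) we have $\psi(ax)=\eta(a)\psi(x)$ for
$a\in\N_*$, and $\psi$ followed by projection to $X$ is the identity.

We now argue as Milnor and Moore \cite{MM} do for comodules. The ring $H_*(BO)$
is polynomial on one generator in each positive degree. The composite
$\bar\eta\colon\N_*\to\N_*(BO)\to H_*(BO)$ takes polynomial generators to
indecomposable elements \cite{Th}. So there is a graded ring map
$\theta\colon H_*(BO)\to\N_*$ with $\theta\bar\eta=1$. The composite
$$A\overset{\psi}{\longrightarrow}A\otimes_{\N_*}\N_*(BO)\longrightarrow
QA\otimes H_*(BO)\overset{1\otimes\theta}{\longrightarrow}QA\otimes\N_*$$
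is natural and $\N_*$-linear, and it induces the identity of $QA$. Hence
$\N^G_*$ is extended. So is its natural summand $\rN^G_*$.

Next let $Y$ be a based $G$-complex and $V$ a representation. Represent a class
in $\N^G_{*+|V|}(Y\times S^V)$ by a closed manifold $M$ with maps
$g\colon M\to Y$ and $f\colon M\to S^V$, where $f$ is smooth. Then
$(f^{-1}(V),V,f)$ is a chart. Take its class $\Psi$, forget $BO$, and apply
$g_*$. By Proposition~\ref{P:psi}(1)--(3) this defines a natural $\N_*$-linear
map to $\N^G_*(Y)$. It vanishes on classes from $Y\times\infty$, so by
naturality in $Y$ it induces
$$r\colon\rN^G_{*+|V|}(Y\wedge S^V)\to\rN^G_*(Y).$$
The product of a singular manifold $M$ with $S^V$ gives the chart on
$M\times V$ whose section is the projection to $V$. This is transverse, with
zero set $M$. By (4), $r$ is a left inverse to the product with $S^V$.

Choose a cofinal sequence $0=V_0\subset V_1\subset\cdots$ in \eqref{Eq:BH}. All
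the maps in the system are naturally split injections. Hence
$$MO^G_*(X)\cong\N^G_*(X)\oplus\bigoplus_{i\ge1}C_i(X),$$
where $C_i(X)$ is a natural summand of $\rN^G_{*+|V_i|}(X_+\wedge S^{V_i})$.
That functor is extended and bounded below, so each $C_i$ is extended. The sum
of the $C_i(X)$ is $\Ob^G_*(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
Decompose $\rN^G_*(X^+)$ by Lemma~\ref{L:dress}. By Theorem~\ref{T:two} and
Lemma~\ref{L:fixed}, the summand indexed by $K$ has Poincar\'e series
$P(\N_*)\sum w_H(X)$, summed over the classes $(H)$ with $O^2(H)$ conjugate to
$K$. Every class occurs for exactly one $(K)$, and this proves the formula. The
statement about bases follows from Theorem~\ref{T:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:obs}]
In the proof of Theorem~\ref{T:free} we may take $V_1=V$. This shows that
$\Ob_V$ is a free summand of $\Ob^G_*$, and the union of these summands is
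everything by \eqref{Eq:BH}. Since $V^H$ is equivariantly contractible,
$w_H(V)=t^{|V^H|}w_H$. Apply Theorem~\ref{T:count} to $X=V$, shift degrees down
by $|V|$, and subtract the formula for $X=pt$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:A5}]
We compute each $w_H$ by Proposition~\ref{P:limit}. The manifold $\Gr_k(R)^H$
is a disjoint union of products of real, complex and quaternionic
Grassmannians. Weighted by $t^k$ and summed over $k$, their Poincar\'e series
tend to
$$b_H=\prod_\lambda\Pi_{|\lambda|,\ip\lambda\lambda},$$
where $\lambda$ runs over the non-trivial irreducible representations of $H$.
If $W(H)=1$, then $w_H=b_H$ by Poincar\'e duality. This gives the last four
terms, for $H=S_3$, $D_{10}$, $A_4$ and $A_5$.

For $H$ cyclic of order $2$, $3$ or $5$ we have $N(H)=H\rtimes\Z/2$, and $\Z/2$
fixes each $\lambda$. The cohomology of each component is generated by
Stiefel-Whitney classes of the isotypic summands of the tautological bundle,
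and these are $\Z/2$-equivariant bundles. By the Leray-Hirsch theorem,
$w_H=-\frac{t}{1-t}\,b_H$.

For $H=(\Z/2)^2$ the Weyl group has order $3$ and permutes the three
non-trivial characters. So $w_H$ counts the orbits of monomials in three
families of variables, which gives $(\Pi_{1,1}^3+2\Pi_{3,3})/3$. Finally
$P(H^*(BA_5))=(1+t^3)/((1-t^2)(1-t^3))$, and replacing $t$ by $1/t$ multiplies
this function by $t^2$. That is the term $w_1$.
\end{proof}

\end{document}
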